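\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{result}{Result}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\RP}{\mbox{Ranked-Pairs}}

\begin{document}

\title{Metric Distortion of Ranked Pairs:\\ A Short Proof by Rounding Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goel, Krishnaswamy and Munagala refuted the conjecture that Ranked Pairs has metric distortion $3$, using instances whose distortion tends to $5$ however ties are broken. We give a short proof of their theorem. The instance is a line on which distances are rounded up, together with one extra point. Agents rank by distance, so there are no rankings to design and no table of costs to test against the triangle inequality. Six agents give a limit of exactly $5$, and $N$ agents give exactly $N-1$, the most possible for a winner that does not depend on tie-breaking. The proof also covers the Schulze rule and recovers Kempe's lower bound of $\sqrt{m/2}$ for $m$ alternatives. Separately, we give a brief proof that Copeland has fairness ratio at most $5$.
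\end{abstract}

\section{Introduction}\label{sec:intro}
A social choice rule sees how agents rank the alternatives, but not how much the differences matter to them. Distortion \citep{procaccia2006} measures the resulting loss. In the metric version, due to \citet{abp2015}, an agent's cost for an alternative is her distance from it in an unknown metric space. The total cost of the winner is then compared with the least total cost available.

\citet{abp2015} showed that no deterministic rule has distortion below $3$, and conjectured that Ranked Pairs attains this value. The main theorem of \citet{gkm2017} refutes the conjecture: along a suitable sequence of instances, the distortion of Ranked Pairs tends to $5$. \citet{kempe2020} generalized their construction and showed that the worst case is $\Theta(\sqrt m)$ with $m$ alternatives.

Both constructions prescribe rankings block by block and assign costs to the blocks. One must then check that these costs come from a metric. We work in the opposite direction, starting with a metric space and letting it produce the rankings. When distances on a line are rounded up, an agent notices only an occasional step along the line. Agents at neighboring points notice different steps. Hence a long walk away from these agents can be almost unopposed at every step, and Ranked Pairs follows such a walk to its end.

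\paragraph{Warm-up example of rounded distances}
Put alternatives at $0,1,2,3,4$, with $d(x,y)=\lceil |x-y|/2\rceil$, and add a \emph{hub} at distance $1$ from each of them. Four agents rank by distance, favoring the larger number when distances are equal.
\begin{center}
\begin{tabular}{lcc}
Agents & Costs for $0,1,2,3,4$ & Ranking\\ \hline
one at $0$ & $0,1,1,2,2$ & $0\succ2\succ1\succ4\succ3$\\
one at $1$ & $1,0,1,1,2$ & $1\succ3\succ2\succ0\succ4$\\
two at the hub & $1,1,1,1,1$ & $4\succ3\succ2\succ1\succ0$
\end{tabular}
\end{center}
Each comparison in the chain $4\succ3\succ2\succ1\succ0$ has three supporters, while no smaller number is preferred to a larger one by more than two agents. So Ranked Pairs elects $4$, which costs twice as much as $0$. The general proof only lengthens the line and coarsens the rounding.

\subsection{Our contributions}
\paragraph{Lower bounds on distortion}
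Our main contribution is a short, self-contained proof of the following.

\begin{result}[Theorem \ref{thm:main} and Corollary \ref{cor:schulze}]
There is a sequence of six-agent instances on which the distortion of Ranked Pairs, and of the Schulze rule, converges to $5$, however ties are broken.
\end{result}

The argument of \citet{gkm2017} bounds the limit from below, which is the direction needed to refute the conjecture. We prove both directions. The proof uses neither their lemma on extending agent costs to a metric nor a case analysis of the edge weights. It works verbatim for any number $N\ge3$ of agents and gives the limit $N-1$, which is optimal (Proposition \ref{prop:opt}).

\paragraph{Fairness properties}
The main positive result of \citet{gkm2017} also has a brief proof. It is independent of the rest of this paper.

\begin{result}[Theorem \ref{thm:copeland}]
For every $\ell$, the Copeland winner is within a factor $5$ of optimal for the sum of the $\ell$ largest costs.
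\end{result}

\subsection{Related Literature}
The closest works are \citet{gkm2017} and \citet[Section 5]{kempe2020}. The idea of a path of heavy edges, each opposed by a single agent and protected by two agents equidistant from all alternatives, is from the former. The rankings that our metric produces consist of staggered blocks and, apart from one end of the line, have the same form as those in the latter. We claim no novelty for that pattern. What is new is the rounded line that generates it, and the shorter verification that results.

Several other ingredients are old. That unnoticed small differences can add up to a large one is the theme of \citet{luce1956}, and that chains of majority votes can lead far from the agents is the theme of \citet{mckelvey1976}. The last step of our main proof is a standard estimate going back to \citet{abp2015}. So is the strategy in Section \ref{sec:fairness} of bounding the cost of the optimum from below by its distance to the winner. The passage from that distance to the $\ell$ largest costs is used by \citet{gkm2017} for Randomized Dictatorship; see also \citet{ghk2018}.

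Distortion $3$ was eventually achieved by a different rule \citep{ghs2020}. For deterministic rules that see only pairwise tallies, as Ranked Pairs does, the optimum lies between $3.1828$ and $1+2\sqrt2$ \citep{linwang2026}, following work of \citet{mw2019} and \citet{crtw2025}.

\section{Preliminaries}
\subsection{Social Choice Rules}
An \emph{instance} $\sigma$ consists of a set $\V$ of $N$ agents, each with a strict ranking of a finite set $\C$ of alternatives. The \emph{weight} of the edge $c\to c'$ is the number of agents who prefer $c$ to $c'$.
\begin{itemize}
\item \textbf{Ranked Pairs} \citep{tideman1987}: Go through the edges from heaviest to lightest, taking equal weights in any order. Keep an edge unless it closes a cycle with edges already kept. The source of the final graph wins.
\item \textbf{Schulze} \citep{schulze2011}: Consider paths all of whose edges have weight at least $N/2$. The strength of such a path is its least weight. Let $p(c,c')$ be the greatest strength of a path from $c$ to $c'$, or $0$ if there is none. A winner is any $c$ with $p(c,c')\ge p(c',c)$ for all $c'\ne c$.
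\item \textbf{Copeland}: In each pair, one alternative \emph{beats} the other by majority vote, with ties settled arbitrarily. An alternative that beats the most others wins.
\end{itemize}

\subsection{Metric costs and distortion}
As in \citet{gkm2017}, a metric $d$ on $\V\cup\C$ may put several agents or alternatives at one point. It is \emph{consistent} with $\sigma$ if $d(v,c)\le d(v,c')$ whenever $v$ prefers $c$ to $c'$. Write $\phi(c,d)=\sum_{v\in\V}d(v,c)$. The distortion of a rule $f$ on $\sigma$ is
\[
\dist(f,\sigma)=\sup_{d}\ \frac{\phi(f(\sigma),d)}{\min_{c\in\C}\phi(c,d)},
\]
where $d$ ranges over consistent metrics and $0/0$ is read as $1$.

\section{Lower bounds on distortion}
\subsection{Ranked Pairs}

\begin{theorem}\label{thm:main}
For all integers $n,k\ge1$ there is an instance $\sigma_{n,k}$, with $n+2$ agents and $nk+1$ alternatives, whose Ranked Pairs winner does not depend on tie-breaking and for which
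\[
\frac{(n+1)k}{k+n-1}\ \le\ \dist(\RP,\sigma_{n,k})\ \le\ n+1 .
\]
In particular, $\displaystyle\lim_{k\to\infty}\dist(\RP,\sigma_{4,k})=5$.
\end{theorem}

\begin{proof}
\emph{The instance.} On the integers $0,1,\ldots,nk$, let
\[
d(x,y)=\left\lceil \frac{|x-y|}{n}\right\rceil .
\]
This is a metric, since $\lceil s+t\rceil\le\lceil s\rceil+\lceil t\rceil$. Its diameter is $k$, so it remains a metric when we add a hub at distance $k/2$ from every other point. Put an alternative at each of $0,\ldots,nk$, an agent at each of $0,\ldots,n-1$, and two agents at the hub. Every agent ranks by distance, favoring the larger number when distances are equal.

\emph{The winner.} Both hub agents rank $nk\succ\cdots\succ1\succ0$, so every upward edge has weight at most $n$. The agent at $i$ prefers $j$ to $j+1$ only if $d(i,j)<d(i,j+1)$, which requires $i\equiv j\pmod n$. Only one agent satisfies this congruence, so each edge $j+1\to j$ has weight at least $n+1$. Ranked Pairs therefore considers all edges of the path $nk\to\cdots\to1\to0$ before any upward edge. Downward edges cannot form a cycle, so the whole path is kept and $nk$ wins.

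\emph{Lower bound.} The agents at $0,\ldots,n-1$ pay $k$ each for $nk$, and $n-1$ in total for $0$. The hub agents pay $k$ in total for either. Thus $\phi(nk,d)=(n+1)k$ and $\phi(0,d)=k+n-1$.

\emph{Upper bound.} Let $x=nk$, let $z\ne x$, and let $d'$ be any consistent metric. The two hub agents prefer $x$ to $z$, so each such agent $u$ has $d'(x,z)\le d'(u,x)+d'(u,z)\le2d'(u,z)$. Averaging over the two gives $d'(x,z)\le\phi(z,d')$. These two agents pay no more for $x$ than for $z$, and each of the other $n$ pays at most $d'(x,z)$ more. Hence $\phi(x,d')\le(n+1)\,\phi(z,d')$.
\end{proof}

Equal distances and shared locations are only a convenience. To the distance between any two distinct members of $\V\cup\C$, add a number in $[\epsilon,2\epsilon]$, chosen to increase strictly down each agent's ranking. The added numbers form a metric, so the sum is a metric. It induces the same rankings with no ties, and its cost ratio tends to the one above as $\epsilon\to0$.

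\begin{corollary}\label{cor:schulze}
Theorem \ref{thm:main} also holds for the Schulze rule.
\end{corollary}
\begin{proof}
Let $j<nk$. The downward path gives $p(nk,j)\ge n+1$. Any path from $j$ to $nk$ has an upward edge, so $p(j,nk)\le n$. Thus $nk$ is the only winner.
\end{proof}

\subsection{Dependence on the numbers of agents and alternatives}
With $N=n+2$ agents, Theorem \ref{thm:main} gives distortion tending to $N-1$. No construction that is independent of tie-breaking can do better. In particular, six agents are needed to approach $5$.

\begin{proposition}\label{prop:opt}
If $\sigma$ has $N\ge2$ agents and $x$ is the Ranked Pairs winner under every tie-breaking order, then $\dist(\RP,\sigma)\le N-1$.
\end{proposition}
\begin{proof}
Suppose some edge $z\to x$ has weight at least $N-1$, and take it first among the edges of its weight. All earlier edges are unanimous. They contain no path from $x$ to $z$, since otherwise every agent would prefer $x$ to $z$. So $z\to x$ is kept and $x$ loses, a contradiction. Hence, for each $z\ne x$, at least two agents prefer $x$ to $z$. This is all that the upper bound in Theorem \ref{thm:main} used.
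\end{proof}

Repeating agents recovers the lower bound of \citet{kempe2020}, including its constant.

\begin{corollary}
For $m=2n^2+1$ alternatives, where $n\ge1$, Ranked Pairs and the Schulze rule have worst-case distortion greater than $\sqrt{m/2}$.
\end{corollary}
\begin{proof}
Take $k=2n$, with $t$ agents at each of $0,\ldots,n-1$ and $t+1$ agents at the hub. Each edge $j+1\to j$ has at most $t$ opponents and each upward edge has at least $t+1$, so $nk$ wins under both rules as before. As $t\to\infty$,
\[
\frac{\phi(nk,d)}{\phi(0,d)}=\frac{2n^2t+n(t+1)}{(n-1)t+n(t+1)}\ \longrightarrow\ \frac{2n^2+n}{2n-1}>n+1>\sqrt{m/2}.\qedhere
\]
\end{proof}

\section{Fairness in distortion}\label{sec:fairness}
Let $\phi_\ell(c,d)$ be the sum of the $\ell$ largest agent costs for $c$. \citet{gkm2017} prove the next theorem by matching agents to one another, in two separate cases. One bound on the distance between the two alternatives is enough.

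\begin{theorem}\label{thm:copeland}
Let $x$ be a Copeland winner. Then $\phi_\ell(x,d)\le5\,\phi_\ell(z,d)$ for every consistent metric $d$, every alternative $z$, and every $1\le\ell\le N$.
\end{theorem}
\begin{proof}
Assume $z\ne x$. Then $x$ beats some $y$ that equals or beats $z$; otherwise $z$ would beat $x$ and everything that $x$ beats, and so have a higher score. Hence each of the sets
\[
A=\{v: d(v,x)\le d(v,y)\},\qquad B=\{v: d(v,y)\le d(v,z)\}
\]
contains at least half of the agents. Put $b=d(y,z)$ and $a=\max\{d(x,z)-b,\,0\}$. By the triangle inequality,
\begin{align*}
v\in A&\ \Longrightarrow\ d(x,z)\le d(v,y)+d(v,z)\le b+2d(v,z),\\
v\in B&\ \Longrightarrow\ b\le 2d(v,z),\\
v\in A\cap B&\ \Longrightarrow\ d(x,z)\le 2d(v,z).
\end{align*}
So $2d(v,z)$ is at least $a$ on $A$, at least $b$ on $B$, and at least $\max\{d(x,z),b\}=a+b$ on $A\cap B$. Summing over agents gives $2\phi(z,d)\ge a|A|+b|B|\ge \frac N2\,d(x,z)$. Therefore
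\[
\phi_\ell(x,d)\le\phi_\ell(z,d)+\ell\,d(x,z)\le\phi_\ell(z,d)+\frac{4\ell}{N}\,\phi(z,d)\le5\,\phi_\ell(z,d).\qedhere
\]
\end{proof}

\section{Conclusions}
On a line with rounded distances, nearby agents never object to the same step, so two further agents can dictate the outcome of Ranked Pairs and of the Schulze rule. The limit $5$ is then simply the price of letting two agents out of six decide. The same instances give the exact worst case in terms of the number of agents, among winners that do not depend on tie-breaking, and Kempe's lower bound in terms of the number of alternatives.

\end{document}
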